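\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Gumbel Limit\\ in Nonparametric Filament Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Qiao and Polonik (2016) estimate a filament of a planar density by following
the integral curves of the second eigenvector of an estimated Hessian, and
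show that the standardized uniform deviation of this estimator has a Gumbel
limit. This paper gives a short, self-contained proof of their theorem, with
the same constant and the same bandwidths, and with four of the assumptions
removed. An integration by parts makes the analysis of the integral curves
deterministic. Lindeberg's replacement argument takes the place of strong
approximation. A count of upcrossings on a grid, which involves only
univariate and bivariate normal probabilities, takes the place of the extreme
value theory of Gaussian fields on growing manifolds.
\end{abstract}

\section{Introduction}

A filament is the crest line of a density: a curve from which the density
falls away on both sides. Such curves describe the arrangement of galaxies,
of earthquake epicenters and of blood vessels, and one would like to know how
far an estimated filament can be from the true one. The notion used here is
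that of Eberly (1996).

\begin{definition}[filament points]
Let $\lambda_2(x)\le\lambda_1(x)$ be the eigenvalues of the Hessian of
$f:\bbR^2\to\bbR$ at $x$, and let $V(x)$ be an eigenvector for
$\lambda_2(x)$. We call $x$ a filament point if
$\la\nabla f(x),V(x)\ra=0$ and $\lambda_2(x)<0$.
\end{definition}

Qiao and Polonik (2016), hereafter QP, start at a point $x_0$ and follow the
integral curve $\X_{x_0}$ of $V$ up to the time $\theta_{x_0}$ at which it
meets the filament $\cL$. Doing the same with a kernel density estimator of
bandwidth $h$ gives $\hat\X_{x_0}$ and $\hat\theta_{x_0}$. Their main theorem
reads as follows.

\medskip\noindent
{\em For an explicit weight $g$ and explicit levels $b_h(z)$, the probability
that
\[
\sqrt{nh^6}\,\big|g(\X_{x_0}(\theta_{x_0}))\big|\,
\big\|\hat\X_{x_0}(\hat\theta_{x_0})-\X_{x_0}(\theta_{x_0})\big\|
\]
stays below $b_h(z)$ for all $x_0$ in a band around $\cL$ tends to
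$\exp(-2e^{-z})$.}
\medskip

The proof in QP has three substantial parts. The first is a uniform rate for
the estimated integral curves, obtained by combining the method of
Koltchinskii et al.\ (2007) with entropy bounds for line integrals of the
kernel. The second is a chain of strong approximations in the manner of Bickel
and Rosenblatt (1973) and Rosenblatt (1976). The third is a limit theorem for
locally stationary Gaussian fields on growing manifolds, whose proof by the
double sum method occupies a separate paper (Qiao and Polonik, 2018).

Related work on filaments includes the Hausdorff rates of Genovese et al.\
(2014) and the bootstrap confidence regions of Chen et al.\ (2015) and Qiao
(2023). Closest to our subject is Qiao (2021), who obtains a Gumbel limit for
a different deviation, one that involves no integral curves. There the strong
approximations are replaced by the coupling method of Chernozhukov et al.\
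(2014), but the limit still comes from a separate extreme value theorem for
fields on manifolds.

The present proof replaces each of the three parts.
\begin{itemize}
\item[(i)] Only the error of $\hat\X_{x_0}$ {\em across} the true curve
matters. Because the curve follows an eigenvector of a Hessian, the term
driving this error is a time derivative of the error in the {\em gradient}.
One integration by parts bounds it, without any probability.
\item[(ii)] A disc of radius $h$ on the filament holds about
$nh^2\gg h^{-6}$ observations. With this much room, the plainest form of
Lindeberg's argument passes to a Gaussian vector on a grid.
\item[(iii)] The probability of an upcrossing between adjacent grid points is
computed in polar coordinates. Two nearby upcrossings force a single normal
variable of variance at most $1-\kappa$ to exceed the level, and upcrossings
that are not nearby are independent.
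\end{itemize}

{\em Discussion:} (a) Apart from calculus, the proof uses only the
inequalities of Gronwall and Bernstein. No result of the papers cited above is
invoked.

(b) The set-up and the form of the linear term in Theorem~\ref{linear} are due
to QP. Linearizing the differential equation is the starting point of
Koltchinskii et al.\ (2007), and of Arias-Castro and Qiao (2026) for gradient
lines. We have not seen the integration by parts in (i) elsewhere. The ideas
behind (ii) and (iii) are classical. The replacement argument is that of
Lindeberg (1922); for its use with maxima see Chatterjee (2005). Upcrossings on
a grid are treated in Leadbetter et al.\ (1983). The polar formula is a form of
the $T$-function of Owen (1956), and the appearance of the length of a curve
on a sphere goes back to Hotelling (1939). That bounded curvature makes
multiple crossings exponentially rarer than single ones is the principle
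behind the error bounds of Taylor et al.\ (2005). Our Poisson bound is an
elementary relative of that of Arratia et al.\ (1989), proved sequentially in
the manner of Boppana and Spencer (1989). For Poisson approximation of the high
maxima of stationary fields, see Beliaev and Hegde (2026).

Section 2 defines the estimators. Section 3 states the theorem and the three
results from which it follows. Section 4 is a brief summary, and Section 5
contains all proofs.

\section{Notation and definition of the estimators}

Write $d^2f=(f^{(2,0)},f^{(1,1)},f^{(0,2)})^T$, and $v^\perp=(-v_2,v_1)^T$ for
$v\in\bbR^2$. For $m\in\bbR^3$ put
\[
J(m)=\frac{m_1+m_3-\sqrt{(m_1-m_3)^2+4m_2^2}}{2},\qquad
G(m)=4\binom{J(m)-m_3}{m_2}+2\binom{m_2}{J(m)-m_1}.
\]
Then $\lambda_2=J(d^2f)$, and the eigenvector field chosen in QP is
$V=G(d^2f)$. We use only that $J$ and $G$ are Lipschitz on $\bbR^3$, that they
are smooth where the eigenvalues are distinct, and that
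\[
\nabla^2f\;V=\lambda_2V,\qquad \nabla^2f\;V^\perp=\lambda_1V^\perp .
\]
Let $a=\la\nabla f,V\ra$. Given i.i.d.\ observations $X_1,\dots,X_n$ with
density $f$, let
\[
\hat f(x)=\frac1{nh^2}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),
\]
and define $\hat V$, $\hat\lambda_2$ and $\hat a$ from $\hat f$ in the same
way.

\medskip\noindent{\bf Integral curves.} The curves $\X_{x_0}$ and
$\hat\X_{x_0}$ solve $\X'=V(\X)$ and $\hat\X'=\hat V(\hat\X)$, with value $x_0$
at $t=0$. Under the assumptions below both fields are Lipschitz, so the
solutions are unique and exist for all $t$. The analysis takes place on a
compact set $\cH$, and $I_{x_0}$ denotes the largest interval containing $0$ on
which $\X_{x_0}(t)\in\cH$. For a filament $\cL$ and $a^*>0$, the set of
starting points is
\[
\cG=\{\X_x(s):\ x\in\cL,\ |s|\le a^*\}.
\]

\noindent{\bf Filament points.} For $x_0\in\cG$ let
\begin{align*}
\Theta_{x_0}&=\{t\in I_{x_0}:\ a(\X_{x_0}(t))=0,\ \lambda_2(\X_{x_0}(t))<0\},\\
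\hat\Theta_{x_0}&=\{t\in I_{x_0}:\ \hat a(\hat\X_{x_0}(t))=0,\
\hat\lambda_2(\hat\X_{x_0}(t))<0\}.
\end{align*}
Let $\theta_{x_0}$ and $\hat\theta_{x_0}$ be elements of these sets of smallest
absolute value. Ties for $\hat\theta_{x_0}$ may be broken in any way, and
$\hat\theta_{x_0}=0$ if there is no such element.

\medskip\noindent{\bf Weights.} Let $\|\cdot\|_2$ be the norm of
$L^2(\bbR^2)$, and $\|v\|_{\mathbf R}=\|\la v,d^2K\ra\|_2$ for $v\in\bbR^3$.
Define
\[
A=\nabla G(d^2f)^T\nabla f,\qquad
\tilde a'=\la\nabla a,V\ra,\qquad
g=\frac{\tilde a'}{\sqrt f\,\|V\|\,\|A\|_{\mathbf R}}.
\]
For $x\in\cL$, with $M_x$ a unit tangent to $\cL$ at $x$, put
\[
\alpha(x)=\frac{A(x)}{\|A(x)\|_{\mathbf R}},\qquad
k_x=\la\alpha(x),d^2K\ra,\qquad
\omega(x)=\|\la M_x,\nabla k_x\ra\|_2 .
\]
Thus $k_x$ is a unit vector of $L^2(\bbR^2)$ that vanishes outside the unit
ball.

\section{Main results}

\subsection{Assumptions and their discussion}

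We keep the labels of QP.
\begin{itemize}
\item[({\bf F}1)] The density $f$ is $C^4$, with bounded partial derivatives of
orders one to four.
\item[({\bf F}2)] $\cH$ is compact, $f>0$ on a neighborhood of $\cH$, and
$\lambda_2<\lambda_1$ on $\cH$.
\item[({\bf F}3)] $\cL$ is a compact filament, $\cG\subset\cH$, the time
$\theta_{x_0}$ is unique for each $x_0\in\cG$, and
$\cL=\{\X_{x_0}(\theta_{x_0}):x_0\in\cG\}$.
\item[({\bf F}5)] $\tilde a'\ne0$ on $\cL$.
\item[({\bf F}6)] $a$ and $\lambda_2$ have no common zero in $\cH$.
\item[({\bf F}7)] $A\neq0$ on $\cL$.
\item[({\bf K}1)] $K$ is a symmetric probability density that vanishes outside
the unit ball and is four times differentiable with bounded derivatives.
\item[({\bf H}1)] $h\to0$, $nh^8/(\log n)^3\to\infty$ and
$nh^9\to\beta\in[0,\infty)$.
\end{itemize}

\noindent{\bf Discussion of the assumptions.}

\smallskip\noindent
1. QP also assume a lower bound ({\bf F}4) on averages of $V$ along the curves,
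three further conditions ({\bf K}2)--({\bf K}4) on the kernel, and isotropy of
its second moments. None of these is needed.

\smallskip\noindent
2. As in QP, a compact filament is a compact one-dimensional manifold of
filament points; we allow it to have endpoints. The functions $V$, $a$ and $A$
are $C^2$ near $\cH$, and $\nabla a\ne0$ on $\cL$ by ({\bf F}5). So $\cL$ is a
finite disjoint union of $C^2$ arcs and loops. On $\cL$, the functions $f$,
$\|V\|$, $|\tilde a'|$ and $-\lambda_2$ are bounded away from zero.

\smallskip\noindent
3. If $\la v,d^2K\ra\equiv0$, then a quadratic form with coefficients $v$,
multiplied by the Fourier transform of $K$, vanishes. The transform is nonzero
near the origin, so $v=0$. Hence $\|\cdot\|_{\mathbf R}$ is a norm, and
$\alpha$ is $C^2$ near $\cL$ by ({\bf F}7). Also $\omega>0$, because a nonzero
function of compact support cannot be constant in any direction.

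\smallskip\noindent
4. Throughout, $\ell=\sqrt{2\log h^{-1}}$. By ({\bf H}1), $\ell^2$ is of the
exact order $\log n$, and
\begin{equation}\label{band}
nh^8/\ell^6\to\infty,\qquad nh^{10}=O(h).
\end{equation}

\noindent
5. QP display no range for $t$ in $\Theta_{x_0}$ and $\hat\Theta_{x_0}$. Their
assumptions on eigenvalues concern only $\cH$, and their proof of the
consistency of $\hat\theta_{x_0}$ (in the supplement) accordingly examines
$\X_{x_0}$ only until it leaves $\cH$. The interval $I_{x_0}$ makes this
convention explicit. If $\X_x(t)\in\cH$ for all $x\in\cL$ and $|t|\le2a^*$,
then the proof of Theorem~\ref{linear}, and hence that of Theorem~\ref{main},
applies equally when $t$ ranges over all of $\bbR$.

\subsection{Filament estimation}

\begin{theorem}[Qiao and Polonik, 2016]\label{main}
Suppose that the assumptions above hold, and let
\[
b_h(z)=\ell+\frac{z+c}{\ell},\qquad
c=\log\Big\{\frac1{2\pi}\int_{\cL}\omega\,ds\Big\},
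\]
where $ds$ is arc length. Then for every $z\in\bbR$, as $n\to\infty$,
\[
P\Big(\sup_{x_0\in\cG}\big|g(\X_{x_0}(\theta_{x_0}))\big|\,\sqrt{nh^6}\,
\big\|\hat\X_{x_0}(\hat\theta_{x_0})-\X_{x_0}(\theta_{x_0})\big\|<b_h(z)\Big)
\to e^{-2e^{-z}} .
\]
\end{theorem}

For spherically symmetric $K$, expanding the square gives
$\omega^2=2b_2\|\Omega^{1/2}M_x\|^2/\|A\|^2_{\mathbf R}$ in the notation of
QP. So $c$ is the constant found at the end of their proof.

\subsection{Estimation of integral curves and of filament points}

The two results of this subsection are deterministic. In them, $\hat f$ can be
any function with bounded partial derivatives of orders one to four. Fix a
closed ball $\mathcal B$ that contains the unit neighborhood of
$\{\X_{x_0}(t):x_0\in\cG,\ |t|\le a^*+1\}$. Put $u=\hat f-f$ and
\[
\eps_k=\max_{1\le i+j\le k}\ \sup_{\mathcal B}|u^{(i,j)}|,\qquad k=1,2,3,
\]
so that $\eps_1\le\eps_2\le\eps_3$. The smallness thresholds and the implied
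constants depend only on $f$, $\cH$, $\cL$ and $a^*$.

\begin{theorem}\label{curves}
Let $\eps_2$ be small enough, $x_0\in\cG$ and $|t|\le a^*+1$. Then
$\Delta(t)=\hat\X_{x_0}(t)-\X_{x_0}(t)$ satisfies $\|\Delta(t)\|=O(\eps_2)$.
If moreover $t\in I_{x_0}$, then
\begin{equation}\label{across}
\la V^\perp(\X_{x_0}(t)),\Delta(t)\ra=O(\eps_1+\eps_2^2).
\end{equation}
\end{theorem}

Thus the error across the curve is governed, to first order, by the gradient,
although the curve is defined through the Hessian. The error along the curve
can be larger, but it is absorbed by $\hat\theta_{x_0}$.

\begin{theorem}\label{linear}
Let $\eps_2$ be small enough, $x_0\in\cG$ and $x=\X_{x_0}(\theta_{x_0})$. Then
\[
\hat\X_{x_0}(\hat\theta_{x_0})-x
=-\frac{\la A(x),d^2u(x)\ra}{\tilde a'(x)}\,V(x)+O(\eps_1+\eps_2\eps_3).
\]
\end{theorem}

\subsection{Asymptotic distribution of the linear term}

Let $\delta=\ell^{-3}$. Orient each component of $\cL$ and cut it into subarcs,
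called {\em edges}, of lengths between $\delta h/2$ and $\delta h$. Their
endpoints are the {\em vertices} $x_1,\dots,x_N$, where $N=O(\ell^3/h)$. Put
\[
Y_j=\sqrt{\frac{nh^6}{f(x_j)}}\;
\big\la\alpha(x_j),\,d^2\hat f(x_j)-\E\,d^2\hat f(x_j)\big\ra .
\]
We say that a sequence $S_n$ {\em has the Gumbel limit} if
$P(S_n\le b_h(z))\to\exp(-2e^{-z})$ for all $z$. This means that
$\ell(S_n-\ell)-c$ converges in distribution to a continuous law. The property
is therefore unaffected by adding $o_p(1/\ell)$ to $S_n$, or by making the
inequality strict.

\begin{theorem}\label{grid}
Under the assumptions above, $\max_j|Y_j|$ has the Gumbel limit.
\end{theorem}

\section{Summary and outlook}

We have derived the theorem of QP from a deterministic expansion of the
estimated filament point and a limit theorem for a finite maximum. The constant
$c$ records the length of the curve traced by the standardized kernel on the
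unit sphere of $L^2$. The probabilistic part uses only the smoothness and the
compact support of $k_x$, so it should be useful for other kernel statistics
along curves. Counting upcrossings does require a one-dimensional index set,
and ridges of higher dimension are not covered.

\section{Proofs}

The letters $C$ and $\kappa$ denote positive constants that do not depend on
$n$ and may change between occurrences. Gronwall's inequality is used in the
following form: if $\|w'\|\le C\|w\|+\eps$ between $0$ and $t$, then
$\|w(t)\|\le(\|w(0)\|+\eps|t|)e^{C|t|}$.

\subsection{Proof of Theorem~\ref{curves}}

Drop the index $x_0$. Since $G$ and $V$ are Lipschitz,
$\|\Delta'\|\le C\eps_2+C\|\Delta\|$ as long as $\hat\X$ stays in $\mathcal B$.
Gronwall's inequality gives $\|\Delta\|=O(\eps_2)$. In particular, $\hat\X$
does stay in $\mathcal B$.

Now let $t\in I_{x_0}$. Then $\X$ and $\hat\X$ lie in a small neighborhood of
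$\cH$, on which $V$ is $C^2$ and $\lambda_1-\lambda_2\ge\kappa$. Hence
\[
\Delta'=(\hat V-V)(\hat\X)+\nabla V(\X)\Delta+O(\eps_2^2).
\]
Let $w=\la V^\perp(\X),\Delta\ra=\det(V(\X),\Delta)$. For a $2\times2$ matrix
$Q$ we have $\det(Qv,v')+\det(v,Qv')=\operatorname{tr}Q\,\det(v,v')$. Also
$V^\perp(\X)=V^\perp(\hat\X)+O(\eps_2)$ and $\la V^\perp,V\ra=0$. Therefore
\begin{equation}\label{wprime}
w'=\operatorname{div}V(\X)\,w+\la V^\perp,\hat V\ra(\hat\X)+O(\eps_2^2).
\end{equation}
The equations $\nabla^2\hat f\,\hat V=\hat\lambda_2\hat V$ and
$\nabla^2f\,V^\perp=\lambda_1V^\perp$, together with the chain rule, give the
exact identities
\[
(\hat\lambda_2-\lambda_1)\la V^\perp,\hat V\ra=\la V^\perp,\nabla^2u\,\hat V\ra,
\qquad
(\nabla^2u\,\hat V)(\hat\X)=\frac d{dt}\nabla u(\hat\X).
\]
The last quantity is $O(\eps_2)$, and so is $\hat\lambda_2-\lambda_2$. With
$p=V^\perp(\X)/(\lambda_2-\lambda_1)(\X)$ it follows that
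\[
\la V^\perp,\hat V\ra(\hat\X)
=\Big\la p,\frac d{dt}\nabla u(\hat\X)\Big\ra+O(\eps_2^2).
\]
Both $p$ and $p'$ are bounded. So, by (\ref{wprime}), the function
$\tilde w=w-\la p,\nabla u(\hat\X)\ra=w+O(\eps_1)$ satisfies
\[
\tilde w'=\operatorname{div}V(\X)\,\tilde w+O(\eps_1+\eps_2^2),\qquad
\tilde w(0)=O(\eps_1).
\]
Gronwall's inequality now gives (\ref{across}).\hfill$\square$

\subsection{Proof of Theorem~\ref{linear}}

{\em Step 1: the true curve has no other filament point nearby.} Since
$\frac d{dt}a(\X_x(t))=\tilde a'(\X_x(t))$, assumption ({\bf F}5) provides
$0<\eta\le\min(a^*,1)$ such that, for $x\in\cL$ and $|t|\le\eta$,
\begin{equation}\label{near}
|a(\X_x(t))|\ge\kappa|t|,\qquad\lambda_2(\X_x(t))\le-\kappa,
\end{equation}
and $a(\X_x(t))$ changes sign at $t=0$. Consider the continuous function
\[
\Psi(x,t)=|a(\X_x(t))|+\max\{\lambda_2(\X_x(t)),0\}
\]
on the set $\{(x,t):x\in\cL,\ t\in I_x\}$, which is closed because $\cH$ is.

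We claim that $\Psi$ has no zero with $0<|t|\le2a^*$. Otherwise, for some $x$
there is such a zero $t_1$ of smallest absolute value, by (\ref{near}). By
({\bf F}6), $\X_x(t_1)$ is a filament point. For the starting point
$\X_x(t_1/2)\in\cG$, both $t_1/2$ and $-t_1/2$ are then filament times of
smallest absolute value, contrary to ({\bf F}3). This proves the claim. By
compactness, after decreasing $\eta$ we have
\begin{equation}\label{far}
\Psi(x,t)\ge\kappa\qquad\text{for }x\in\cL,\ t\in I_x,\
\eta\le|t|\le2a^*+\eta .
\end{equation}
The claim also shows that if $x_0=\X_x(s)$ with $x\in\cL$ and $|s|\le a^*$,
then $\theta_{x_0}=-s$ and $\X_{x_0}(\theta_{x_0})=x$.

\medskip\noindent
{\em Step 2: locating $\hat\theta$.} Fix $x_0$ and drop it from the notation,
so that $\X(t)=\X_x(t-\theta)$. By Theorem~\ref{curves}, for $|t|\le a^*+1$,
\[
\hat a(\hat\X(t))=a(\X(t))+O(\eps_2),\qquad
\hat\lambda_2(\hat\X(t))=\lambda_2(\X(t))+O(\eps_2).
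\]
Let $\eps_2$ be small. On $[\theta-\eta,\theta+\eta]\subset I_{x_0}$, it follows
from (\ref{near}) that $\hat\lambda_2(\hat\X)<0$, that $\hat a(\hat\X)$ changes
sign, and that all zeros of $\hat a(\hat\X)$ are within $O(\eps_2)$ of
$\theta$. Any other $t\in I_{x_0}$ with $|t|\le|\theta|+\eta$ satisfies
$\eta\le|t-\theta|\le2a^*+\eta$, so it is not in $\hat\Theta$, by (\ref{far}).
Hence $\hat\Theta$ has an element of smallest absolute value, and every such
element satisfies $\hat\theta-\theta=O(\eps_2)$.

\medskip\noindent
{\em Step 3: linearization.} Put $\hat x=\hat\X(\hat\theta)$. Then
\[
\hat x-x=\Delta(\hat\theta)+(\hat\theta-\theta)V(x)+O(\eps_2^2)=O(\eps_2).
\]
Take the inner product with $V^\perp(x)=V^\perp(\X(\hat\theta))+O(\eps_2)$ and
apply (\ref{across}). This shows that, for some real $\mu$,
\begin{equation}\label{mu}
\hat x-x=\mu V(x)+O(\eps_1+\eps_2^2).
\end{equation}
Near $\cL$, Taylor expansion of $G$ gives
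$\hat a=a+\la A,d^2u\ra+O(\eps_1+\eps_2^2)$. There $a$ is $C^2$, and the
gradient of $\la A,d^2u\ra$ is $O(\eps_3)$. Since $a(x)=0$, we get from
(\ref{mu}) that
\[
0=\hat a(\hat x)=\mu\,\tilde a'(x)+\la A(x),d^2u(x)\ra+O(\eps_1+\eps_2\eps_3).
\]
Solve for $\mu$ and substitute into (\ref{mu}).\hfill$\square$

\subsection{The maximum of a Gaussian vector}

For $x\in\cL$ let $\phi_x(y)=h^{-1}k_x((x-y)/h)$. This is a unit vector of
$L^2(\bbR^2)$ that vanishes outside the disc of radius $h$ around $x$. Let $W$
be white noise, so that the variables $W(\psi)$, $\psi\in L^2(\bbR^2)$, are
centered and jointly normal with covariances $\la\psi,\psi'\ra$. Put
$Z(x)=W(\phi_x)$.

\begin{proposition}\label{gauss}
$\max_j|Z(x_j)|$ has the Gumbel limit.
\end{proposition}

Since $\cL$ is a compact $C^2$ curve, the following hold for small $h$. Two
points of $\cL$ at distance at most $2h$ are joined by a subarc of length at
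most $3h$. Each vertex therefore has $O(\ell^3)$ vertices within distance $2h$.
The chord of a subarc of length at most $4h$ is at least half as long as the
subarc.

Parametrize a component of $\cL$ by arc length as $\gamma$, periodically if it
is a loop, and write $\phi(t)=\phi_{\gamma(ht)}$.

\begin{lemma}\label{sphere}
For small $h$, the curve $\phi$ in $L^2(\bbR^2)$ satisfies
\begin{equation}\label{upper}
\|\phi'(t)\|_2=\omega(\gamma(ht))+O(h),\qquad
\|\phi'(s)-\phi'(t)\|_2\le C|s-t|,
\end{equation}
and, whenever $|s-t|\le4$,
\begin{equation}\label{lower}
\|\phi(s)-\phi(t)\|_2\ge\kappa|s-t|,\qquad\|\phi(s)+\phi(t)\|_2\ge\kappa .
\end{equation}
\end{lemma}

\begin{proof}
With $x=\gamma(ht)$,
\[
\phi'(t)(y)=h^{-1}\Big[\la\gamma'(ht),\nabla k_x\ra
+h\la(\alpha\circ\gamma)'(ht),d^2K\ra\Big]\Big(\frac{x-y}h\Big).
\]
The coefficients here are bounded, and they and $x/h$ are Lipschitz in $t$,
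uniformly in $h$. The second and third derivatives of $K$ are Lipschitz with
compact support, so their translates depend on the shift in a Lipschitz way in
$L^2$. This gives (\ref{upper}).

For (\ref{lower}) we telescope, as in the usual proof of Poincar\'e's
inequality. Let $s\ne t$, $x'=\gamma(hs)$ and $v=(x'-x)/h$, so that
$|s-t|/2\le\|v\|\le4$. For $\sigma=\pm1$ consider the isometry
$Uk=\sigma k(\cdot+v)$ of $L^2$. If $m=\lceil2/\|v\|\rceil\le6/\|v\|$, then
$k_x$ and $U^mk_x$ live on non-overlapping balls. Hence
\[
\sqrt2=\|k_x-U^mk_x\|_2\le m\,\|k_x-Uk_x\|_2 .
\]
Since $\|k_x-k_{x'}\|_2\le Ch|s-t|$, we obtain
\[
\|\phi(t)-\sigma\phi(s)\|_2=\|k_x-Uk_{x'}\|_2
\ge\Big(\frac{\sqrt2}{12}-Ch\Big)|s-t| .
\]
For $\sigma=1$ this is the first bound in (\ref{lower}). For $\sigma=-1$,
combining it with $\|\phi(s)+\phi(t)\|_2\ge2-C|s-t|$ gives the second.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{gauss}.} Fix $z$ and write $b=b_h(z)$,
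so that $e^{-b^2/2}\sim he^{-z-c}$. Number the edges in any order. If edge $i$
runs from $x$ to $x'$, let
\[
E_i=\{|Z(x)|\le b<|Z(x')|\},\qquad p_i=P(E_i).
\]
If $\max_j|Z(x_j)|\le b$, then no $E_i$ occurs. The converse holds provided
that $|Z|\le b$ at the first vertex of each component (any fixed vertex, for a
loop), and this has probability tending to one. So it suffices to show that
$P(\text{no }E_i\text{ occurs})\to\exp(-2e^{-z})$.

\medskip\noindent
{\em Step 1: one upcrossing.} Let $\vartheta=\vartheta_i$ be the angle between
$\phi_x$ and $\phi_{x'}$. By (\ref{upper}), $h\vartheta_i$ is the length of the
edge multiplied by $\omega(x)+O(\delta)$. Thus $\vartheta_i=O(\delta)$ and
$h\sum_i\vartheta_i\to\int_\cL\omega\,ds$.

In polar coordinates, $(Z(x),Z(x'))=(R\cos\Phi,R\cos(\Phi-\vartheta))$, where
$\Phi$ is uniform, $R$ is independent of $\Phi$, and $P(R>r)=e^{-r^2/2}$. Let
$q(r)=\exp(-b^2/(2\cos^2r))$, a function of period $\pi$. Given $\Phi$, the
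probability of $E_i$ is the positive part of $q(\Phi-\vartheta)-q(\Phi)$. This
difference is positive exactly when $\sin(2\Phi-\vartheta)>0$. Therefore
\[
p_i=\frac1\pi\int_{\vartheta/2}^{\vartheta/2+\pi/2}[q(r-\vartheta)-q(r)]\,dr
=\frac1\pi\int_{-\vartheta/2}^{\vartheta/2}[q(r)-q(r+\pi/2)]\,dr
\sim\frac{\vartheta_i}{\pi}\,e^{-b^2/2},
\]
uniformly in $i$, because $q(r)=e^{-b^2/2}e^{-(b\tan r)^2/2}$ and
$b\delta\to0$. By the choice of $c$,
\begin{equation}\label{mean}
\max_ip_i=O(\delta h),\qquad\sum_ip_i\to2e^{-z}.
\end{equation}

\noindent
{\em Step 2: two nearby upcrossings.} Call distinct edges {\em neighbors},
written $i\sim j$, if an endpoint of one is within distance $2h$ of an endpoint
of the other. There are $O(\ell^6/h)$ such pairs, and each pair lies on a
subarc of length at most $4h$. We show that
\begin{equation}\label{pair}
P(E_i\cap E_j)=O(h^{1+\kappa})\qquad\text{uniformly for }i\sim j.
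\end{equation}
In the parameter of $\phi$, let the earlier edge end at $r$, and let the later
one run from $s$ to $t$. Write $Z_t=W(\phi(t))$. On $E_i\cap E_j$ we have
\[
|Z_r|>b,\qquad|Z_s|\le b,\qquad|Z_t|>b .
\]
This is impossible if $r=s$, so let $r<s$. By symmetry we may assume $Z_t>b$,
at the cost of a factor $2$.

If $Z_r<-b$, then $W(\psi_1)>b$ for $\psi_1=(\phi(t)-\phi(r))/2$. By
(\ref{lower}),
\[
\|\psi_1\|_2^2=1-\tfrac14\|\phi(t)+\phi(r)\|_2^2\le1-\kappa .
\]
If $Z_r>b$, then $W(D)>0$ for the second divided difference
\[
D=\frac1{t-r}\Big[\frac{\phi(t)-\phi(s)}{t-s}+\frac{\phi(r)-\phi(s)}{s-r}\Big].
\]
The bracket is the difference of the averages of $\phi'$ over $[s,t]$ and
$[r,s]$, so $\|D\|_2\le C$ by (\ref{upper}). For unit vectors,
$\la\psi-\psi',\psi'\ra=-\frac12\|\psi-\psi'\|_2^2$. Hence (\ref{lower}) gives
$\la D,\phi(s)\ra\le-\kappa$. Since $\|\phi(t)-\phi(s)\|_2=O(\delta)$, we also
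have $\la D,\phi(t)\ra\le-\kappa/2$ for small $h$. With these values of
$\kappa$ and $C$, the vector $\psi_2=\phi(t)+\kappa D/(2C^2)$ satisfies
\[
W(\psi_2)>b,\qquad\|\psi_2\|_2^2\le1-\frac{\kappa^2}{4C^2}.
\]
Finally, $\|\psi\|_2^2\le1-\kappa$ implies
$P(W(\psi)>b)\le e^{-(1+\kappa)b^2/2}=O(h^{1+\kappa})$. Applying this to
$\psi_1$ and $\psi_2$ proves (\ref{pair}).

\medskip\noindent
{\em Step 3: Poisson approximation.} Let $B_i$ be the event that none of
$E_1,\dots,E_i$ occurs, with $B_0$ the sure event. Let $B_i'$ be the event that
no $E_j$ with $j<i$ and $j\not\sim i$ occurs. Functions with disjoint supports
are orthogonal, so $E_i$ is independent of $B_i'$. Moreover
$B_{i-1}\subset B_i'$, and on $B_i'\setminus B_{i-1}$ some $E_j$ with
$j\sim i$ occurs. Replacing $B_{i-1}$ by $B_i'$ in both terms of the middle
expression below, we get
\[
|P(B_i)-(1-p_i)P(B_{i-1})|=|P(E_i\cap B_{i-1})-p_iP(B_{i-1})|
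\le\sum_{j:\,j\sim i}[P(E_i\cap E_j)+p_ip_j].
\]
By induction on $i$, and then by (\ref{mean}) and (\ref{pair}),
\[
\Big|P(\text{no }E_i\text{ occurs})-\prod_i(1-p_i)\Big|
\le\sum_i\sum_{j:\,j\sim i}[P(E_i\cap E_j)+p_ip_j]
=O(\ell^6h^\kappa+h)\to0 .
\]
The product tends to $\exp(-2e^{-z})$, by (\ref{mean}).\hfill$\square$

\subsection{Proof of Theorem~\ref{grid}}

Let $\chi_j=\phi_{x_j}/\sqrt{f(x_j)}$ and $m_j=\E\chi_j(X_1)=O(h)$. Then
$Y=(Y_j)_{j\le N}$ is the sum of the i.i.d.\ centered vectors
$\xi_i=n^{-1/2}(\chi_j(X_i)-m_j)_{j\le N}$. The Gaussian vector with
coordinates
\[
Z_j'=W\big((\chi_j-m_j)\sqrt f\,\big)
\]
has the same covariance as $Y$. On the support of $\phi_{x_j}$ we have
$f/f(x_j)=1+O(h)$, so $\|(\chi_j-m_j)\sqrt f-\phi_{x_j}\|_2=O(h)$. Hence
\[
\E\max_j|Z_j'-Z(x_j)|^2=O(Nh^2)=o(\ell^{-2}),
\]
and $\max_j|Z_j'|$ has the Gumbel limit by Proposition~\ref{gauss}.

Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ copies of $Z'/\sqrt n$, independent of
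the sample, and let $\|\cdot\|_1$ be the sum of the absolute values of the
coordinates. At any point, only $O(\ell^3)$ of the $\chi_j$ are nonzero, and
each is $O(1/h)$. Also each $Z'_j$ has bounded variance, and $N=O(\ell^3/h)$.
Thus
\[
\E\|\xi_1\|_1^3+\E\|\zeta_1\|_1^3\le C\Big(\frac{\ell^3}{h\sqrt n}\Big)^3 .
\]
Fix $z<z'$, so that $b_h(z')-b_h(z)=(z'-z)/\ell$. Choose a smooth
$\rho:\bbR\to[0,1]$ that equals $1$ on $[-b_h(z),b_h(z)]$, vanishes outside
$[-b_h(z'),b_h(z')]$, and has $|\rho^{(k)}|\le C\ell^k$ for $k\le3$. Every
third order partial derivative of $F(y)=\prod_{j\le N}\rho(y_j)$ is bounded by
$C\ell^3$, whatever the value of $N$. The second order Taylor expansion of
$F(y+v)$ about $y$ therefore has remainder at most $C\ell^3\|v\|_1^3$.

Replace the summands $\xi_i$ by $\zeta_i$ one at a time. At each step, expand
$F$ about the sum of the other $n-1$ vectors, which is independent of $\xi_i$
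and $\zeta_i$. The terms of order at most two have equal expectations, so
\[
|\E F(Y)-\E F(Z')|\le Cn\,\ell^3\Big(\frac{\ell^3}{h\sqrt n}\Big)^3
=\frac{C\ell^{12}}{\sqrt{nh^6}}=O(h\ell^{12})\to0
\]
by (\ref{band}). Consequently
\[
P\big(\max_j|Y_j|\le b_h(z)\big)\le P\big(\max_j|Z'_j|\le b_h(z')\big)+o(1),
\]
and the same holds with $Y$ and $Z'$ exchanged. Letting $z'\downarrow z$ in the
first inequality and $z\uparrow z'$ in the second completes the
proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{main}}

We need the standard uniform rates for kernel estimators (cf.\ Gin\'e and
Guillou, 2002), and we include their short derivation. Let
$k=i+j\in\{1,2,3\}$. The function
$nh^{2+k}(\hat f^{(i,j)}-\E\hat f^{(i,j)})$ is a sum of $n$ i.i.d.\ centered
bounded terms, each of variance $O(h^2)$. By Bernstein's inequality, at a given
point its absolute value exceeds $t$ with probability at most
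$2\exp\{-\kappa t^2/(nh^2+t)\}$. This is $O(n^{-3})$ if $t$ is a large multiple
of $\sqrt{nh^2\log n}$. Take a union bound over a $1/n$-net of $\mathcal B$
with $O(n^2)$ points. The sum has Lipschitz constant $O(n/h)$, so passing to
all of $\mathcal B$ costs $O(1/h)=o(t)$. Hence
\[
\sup_{\mathcal B}|\hat f^{(i,j)}-\E\hat f^{(i,j)}|
=O_p\big(\ell/\sqrt{nh^{2+2k}}\big).
\]
Further, $\E\hat f^{(i,j)}(x)=\int K(y)f^{(i,j)}(x-hy)\,dy$. By ({\bf F}1) and
the symmetry of $K$, the bias is $O(h^2)$ for $k\le2$ and $O(h)$ for $k=3$.
With (\ref{band}) this gives
\[
\eps_1=O_p(h^2),\qquad\eps_2=O_p\big(\ell/\sqrt{nh^6}\big),\qquad
\eps_3=O_p\big(\ell/\sqrt{nh^8}\big).
\]
In particular $\eps_2=o_p(1)$, and by (\ref{band}) again,
\[
\sqrt{nh^6}\,(\eps_1+\eps_2\eps_3)
=O_p\big(\sqrt h+\ell^2/\sqrt{nh^8}\big)=o_p(1/\ell).
\]

Let $S_n$ be the supremum in Theorem~\ref{main}. As $x_0$ ranges over $\cG$,
the point $\X_{x_0}(\theta_{x_0})$ ranges over $\cL$, where $g$ is bounded. So
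Theorem~\ref{linear} and the definition of $g$ yield
\[
S_n=\sup_{x\in\cL}|T_n(x)|+o_p(1/\ell),\qquad
T_n(x)=\sqrt{\frac{nh^6}{f(x)}}\;\la\alpha(x),d^2u(x)\ra .
\]
The derivative of $T_n$ along $\cL$ is $O(\sqrt{nh^6}\,\eps_3)=O_p(\ell/h)$,
and the edges have length at most $h/\ell^3$. Restricting the supremum to the
vertices therefore changes it by $O_p(\ell^{-2})$. At a vertex, $T_n(x_j)-Y_j$
is the bias term, which is $O(\sqrt{nh^{10}})=O(\sqrt h)$ uniformly in $j$.
Altogether,
\[
S_n=\max_j|Y_j|+o_p(1/\ell),
\]
and $S_n$ has the Gumbel limit by Theorem~\ref{grid}.\hfill$\square$

\bigskip\noindent{\bf References.}

\begin{description}
\item Arias-Castro, E. and Qiao, W. (2026): Confidence bands for the gradient
lines of a density function. {\em arXiv:2606.14087}.
\item Arratia, R., Goldstein, L. and Gordon, L. (1989): Two moments suffice for
Poisson approximations: the Chen--Stein method. {\em Ann. Probab.} {\bf 17},
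9--25.
\item Beliaev, D. and Hegde, A. (2026): High local maxima of stationary smooth
Gaussian fields. {\em arXiv:2602.20434}.
\item Bickel, P. and Rosenblatt, M. (1973): On some global measures of the
deviations of density function estimates. {\em Ann. Statist.} {\bf 1},
1071--1095.
\item Boppana, R. and Spencer, J. (1989): A useful elementary correlation
inequality. {\em J. Combin. Theory Ser. A} {\bf 50}, 305--307.
\item Chatterjee, S. (2005): A simple invariance theorem.
{\em arXiv:math/0508213}.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2015): Asymptotic theory
for density ridges. {\em Ann. Statist.} {\bf 43}, 1896--1928.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014): Gaussian
approximation of suprema of empirical processes. {\em Ann. Statist.} {\bf 42},
1564--1597.
\item Eberly, D. (1996): {\em Ridges in Image and Data Analysis.} Kluwer,
Boston.
\item Genovese, C.R., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L.
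(2014): Nonparametric ridge estimation. {\em Ann. Statist.} {\bf 42},
1511--1545.
\item Gin\'e, E. and Guillou, A. (2002): Rates of strong uniform consistency
for multivariate kernel density estimators. {\em Ann. Inst. H. Poincar\'e
Probab. Statist.} {\bf 38}, 907--921.
\item Hotelling, H. (1939): Tubes and spheres in $n$-spaces, and a class of
statistical problems. {\em Amer. J. Math.} {\bf 61}, 440--460.
\item Koltchinskii, V., Sakhanenko, L. and Cai, S. (2007): Integral curves of
noisy vector fields and statistical problems in diffusion tensor imaging:
nonparametric kernel estimation and hypotheses testing. {\em Ann. Statist.}
{\bf 35}, 1576--1607.
\item Leadbetter, M.R., Lindgren, G. and Rootz\'en, H. (1983): {\em Extremes
and Related Properties of Random Sequences and Processes.} Springer, New York.
\item Lindeberg, J.W. (1922): Eine neue Herleitung des Exponentialgesetzes in
der Wahrscheinlichkeitsrechnung. {\em Math. Z.} {\bf 15}, 211--225.
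\item Owen, D.B. (1956): Tables for computing bivariate normal probabilities.
{\em Ann. Math. Statist.} {\bf 27}, 1075--1090.
\item Qiao, W. (2021): Asymptotic confidence regions for density ridges.
{\em Bernoulli} {\bf 27}, 946--975.
\item Qiao, W. (2023): Confidence regions for filamentary structures.
{\em arXiv:2311.17831}.
\item Qiao, W. and Polonik, W. (2016): Theoretical analysis of nonparametric
filament estimation. {\em Ann. Statist.} {\bf 44}, 1269--1297. With supplement,
{\em arXiv:1510.07105}.
\item Qiao, W. and Polonik, W. (2018): Extrema of rescaled locally stationary
Gaussian fields on manifolds. {\em Bernoulli} {\bf 24}, 1834--1859.
\item Rosenblatt, M. (1976): On the maximal deviation of $k$-dimensional
density estimates. {\em Ann. Probab.} {\bf 4}, 1009--1015.
\item Taylor, J., Takemura, A. and Adler, R.J. (2005): Validity of the expected
Euler characteristic heuristic. {\em Ann. Probab.} {\bf 33}, 1362--1396.
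\end{description}
\end{document}
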